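\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\cM{\mathscr{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\aff{\operatorname{aff}}
\newcommand\Span{\operatorname{span}}
\newcommand\Star{\operatorname{Star}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{A Direct Proof of the Local Convexity Criterion\\ for Piecewise-Linear Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Rybnikov's criterion: a complete connected piecewise-linear hypersurface in $\R^n$ ($n\ge3$) that is locally convex at its $(n-3)$-faces, and is either bounded or strictly convex at some point, is embedded and bounds a convex body. The known proof combines van Heijenoort's theorem, its spherical analogue, and an induction over links. Ours needs none of the three. We join two points of the surface by a concave plane arc and show that the arc survives when its endpoint and its plane are moved. A generic one-parameter family of planes meets no face of dimension less than $n-3$, so the hypothesis applies directly. Elementary linear algebra then shows that the hyperplane of every facet supports the whole surface. The surface is not assumed to be compact, orientable or immersed, and its facets may be non-convex and infinite in number.
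\end{abstract}

\section{Introduction}

It is often easier to check the output of a program than to prove the program correct. This idea of \citet{BK} was applied to convex hull computations by \citet{Meh} and \citet{Dev}, whose checkers decide whether a coherently oriented piecewise-linear (PL) hypersurface is convex. \citet{R03,R07a} found that the check can be made entirely local. By the main theorem of \citet{R07a}, a complete connected PL-hypersurface in $\R^n$, $n\ge3$, bounds a convex body if it is locally convex at one point of each $(n-3)$-face and is either bounded or strictly convex somewhere. The last proviso excludes cylinders over non-convex plane polygons.

This paper gives a new proof of that theorem, stated below as Theorem~\ref{thm:main}. The proof stays in $\R^n$, treats all dimensions at once, and quotes no result that passes from local to global convexity. It uses only textbook facts from topology, metric geometry and convexity, which are listed in Section~\ref{sec:def}.

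\subsection{On the Simplicity of the Proof}

The proof in \citet{R07a} has three layers.
\begin{enumerate}
\item[(i)] The theorem of \citet{vH}: a complete connected locally convex hypersurface in $\R^n$, $n\ge3$, with a point of strict convexity is convex. It is proved by enlarging a convex cap around that point.
\item[(ii)] An analogue for hypersurfaces in spheres, with a separate argument for those having no point of strict convexity. A fuller treatment, based on the structure theorem of \citet{JN}, is in \citet{R07b}.
\item[(iii)] A descending induction that applies (ii) to the links of the faces of dimensions $n-4,\dots,0$, so that (i) becomes applicable.
\end{enumerate}
Another route to (i) is a lemma of \citet{TW} on hypersurfaces whose boundary lies in a hyperplane. It assumes local convexity at every point, so it does not dispose of (ii) and (iii). We know of no earlier proof that avoids these layers.

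We replace all three by one lemma on the deformation of concave plane arcs (Lemma~\ref{lem:deform}). The lemma shows that a certain relation between facets is transitive whenever the three facets involved face a common direction. Once three independent normals are available, this restricted transitivity carries the relation over the whole surface (Lemma~\ref{lem:extend}). The same step orients the surface.

Plane sections are an old tool in this subject. Sliding one end of a segment and arguing that the good positions form an open and closed set is familiar from the theorem of \citet{Ti} and \citet{Na} on locally convex sets; see \citet{BjK} for a version of that theorem for maps. The special role of surfaces whose normals span only a plane is known from \citet{JN}. What we believe to be new is the relation between facets and the way it is propagated.

\section{Definitions and Background}\label{sec:def}

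We work in the setting of \citet{R07a}. Throughout, $n\ge3$, and $\cM$ is a connected $(n-1)$-manifold without boundary. A \emph{subspace} of $\R^n$ is affine unless it is called linear. A \emph{convex body} is a closed convex set with interior points; it may be unbounded.

The manifold carries a star-finite semiregular cell-partition $\cP$. We use only the following properties of such a partition. There are countably many cells, each homeomorphic to an open ball. The closure of a cell is the union of that cell and cells of smaller dimension. For each cell $C$, the cells whose closures contain $C$ are finite in number, and their union $\Star C$ is a neighborhood of $C$ (see Remark~\ref{rem:star}). Cells of dimensions $n-1$, $n-2$ and $n-3$ are called \emph{facets}, \emph{ridges} and \emph{corners}.

A \emph{cellwise-flat PL-realization} is a continuous map $r:\cM\to\R^n$ that takes the closure of each $k$-cell homeomorphically onto a polyhedral set, not necessarily convex, spanning a $k$-dimensional subspace. Let $d(x,y)$ be the infimum of the lengths of the $r$-images of paths from $x$ to $y$. The realization is \emph{complete} if $(\cM,d)$ is complete. It is \emph{locally convex} at $p$ if it maps a neighborhood of $p$ homeomorphically into the boundary of a convex body. It is \emph{strictly convex} at $p$ if, in addition, the body can be chosen to meet one of its support hyperplanes only at $r(p)$.

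Besides the Arzel\`a--Ascoli theorem and the existence of support hyperplanes, we use the following standard results.
\begin{itemize}
\item A continuous injection between manifolds of the same dimension is open (invariance of domain). A connected $m$-manifold is not separated by a subset of dimension at most $m-2$ \citep{HW}.
\item Closed balls in a complete, locally compact length space are compact \citep[Section~2.5]{BBI}.
\item The boundary of a convex body $K\ne\R^n$ is locally a Lipschitz graph. It is connected unless $K$ is a slab between two parallel hyperplanes \citep[see][]{Bu}.
\end{itemize}

We also record the usual local description of a PL-hypersurface.

\smallskip\noindent\textbf{Conical neighborhoods.}
Let $p$ lie in a cell $C$. Near $r(p)$, the image of each cell $D$ of $\Star C$ coincides with a polyhedral cone with apex $r(p)$ that is invariant under translations along $r(C)$. This is because $r(D)$ is open in its affine span and is bounded, near $r(p)$, by the images of smaller cells of the star. The preimage in $\Star C$ of a small open ball about $r(p)$ is a \emph{conical neighborhood} of $p$. These neighborhoods show that $d$ is a length metric inducing the topology of $\cM$. They also show that if $r$ is locally convex at one point of $C$, then it is so at all points of $C$.

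\smallskip\noindent\textbf{Facets and ridges.}
As $\cM$ is a connected manifold, the closed facets cover it, and any two facets are joined by a chain in which consecutive facets share a ridge. Near a point of a ridge, $\cM$ consists of exactly two pieces, each mapped to a half-hyperplane bounded by the span of the ridge. If the two half-hyperplanes differ, $r$ is locally convex there. If they coincide, we call the point a \emph{fold}.

\smallskip\noindent\textbf{Tangent cones.}
If $r$ is locally convex at $p$, then by invariance of domain $r-r(p)$ maps a conical neighborhood of $p$ homeomorphically onto a neighborhood of $0$ in $\partial T_p$, where $T_p$ is a convex polyhedral cone with interior points. The \emph{rank} of $p$ is the dimension of the linear span of the facet normals of $T_p$. In rank~$1$ we call $p$ \emph{flat}, and either of two half-spaces can serve as $T_p$. In rank~$2$ the cone is a wedge. At a point of strict convexity $T_p$ contains no line, so the rank is $n$.

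\smallskip
\emph{In Sections~\ref{sec:arch} and~\ref{sec:link}, $r$ is a complete cellwise-flat PL-realization that is locally convex at some point of each corner.} Let $\Sigma$ be the union of the subspaces $\aff r(C)$ over all cells with $\dim C\le n-4$. There are countably many of these subspaces, and none if $n=3$. By the above,
\begin{equation}\label{eq:good}
\text{if } r(p)\notin\Sigma,\ \text{then $r$ is locally convex at $p$, or $p$ is a fold.}
\end{equation}

\section{Geometry of Arches}\label{sec:arch}

An \emph{oriented facet} is a facet $F$ together with a choice of unit normal $\nu_F$. We write $\ell_F$ for the affine function with gradient $\nu_F$ that vanishes on $r(F)$. A vector $u$ \emph{sees} $F$ if $\ip{\nu_F}{u}>0$.

For $u\ne0$, let $V_u$ be the set of points $p$ of local convexity such that $-u$ is interior to $T_p$ (for flat $p$, to one of the two choices of $T_p$). If $u$ points up, these are the points near which the surface is the graph of a concave function. Explicitly, let $\nu_1,\dots,\nu_m$ be the outer facet normals of $T_p$, so that $\ip{\nu_i}{u}>0$ for all $i$. Then each line $a+\R u$ meets $r(p)+\partial T_p$ in exactly one point, namely
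\begin{equation}\label{eq:graph}
a+h(a,u)\,u,\qquad h(a,u)=\min_i\frac{\ip{\nu_i}{r(p)-a}}{\ip{\nu_i}{u}} .
\end{equation}
The function $h$ is continuous, and concave in $a$. A conical neighborhood of $p$ lies in $V_{u'}$ for all $u'$ near $u$. In particular $V_u$ is open. If $\pi_u:\R^n\to\R^{n-1}$ is a linear projection with kernel $\R u$, then $\pi_u\circ r$ is a local homeomorphism on $V_u$. A facet lies in $V_u$ if it is not parallel to $u$, and misses $V_u$ otherwise.

A \emph{$u$-arch} from $x$ to $y$ is a path $\gamma:[0,1]\to V_u$ from $x$ to $y$ of the form
\begin{equation}\label{eq:arch}
r(\gamma(s))=(1-s)\,r(x)+s\,r(y)+f(s)\,u .
\end{equation}
Here $f(0)=f(1)=0$. By \eqref{eq:graph}, $f$ is locally concave, hence concave.

\begin{lemma}\label{lem:bound}
Let $\gamma$ be a $u$-arch from $x\in\overline F$ to $y\in\overline G$, where the facets $F$ and $G$ are oriented so that $u$ sees them. Put $\delta=\min\{\ip{\nu_F}{u},\ip{\nu_G}{u}\}$. Then $\ell_F(r(y))\le0$, and $\gamma$ is Lipschitz with constant $(1+|u|/\delta)\,|r(x)-r(y)|$.
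\end{lemma}

\begin{proof}
The function $\ell_F(r(\gamma(s)))=s\ip{\nu_F}{r(y)-r(x)}+f(s)\ip{\nu_F}{u}$ is concave and vanishes at $0$. It is nonpositive near $0$ because $x\in V_u$. So it is nonpositive on $[0,1]$, and $s=1$ gives the first claim. With $\mu=|r(x)-r(y)|/\delta$ we also get $f(s)\le\mu s$, and by symmetry $f(s)\le\mu(1-s)$. All slopes of the concave function $f$ therefore lie in $[-\mu,\mu]$. This gives the stated Lipschitz constant for $r\circ\gamma$, and so for $\gamma$.
\end{proof}

Call a triple $(x,y,u)$ \emph{admissible} if $x,y\in V_u$ and the strip $[r(x),r(y)]+\R u$ misses $\Sigma$. We say that the triple \emph{has an arch} if there is a $u$-arch from $x$ to $y$.

\begin{lemma}\label{lem:deform}
If one triple in a continuous path of admissible triples has an arch, then they all do.
\end{lemma}

\begin{proof}
We show that having an arch is an open and closed condition on admissible triples.

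\emph{Open.} Let $\gamma$ be an arch for $(x,y,u)$. Cut $[0,1]$ into finitely many closed intervals, each mapped by $\gamma$ into one conical neighborhood where \eqref{eq:graph} applies. Let $(x',y',u')$ be close to $(x,y,u)$. On each interval, formula \eqref{eq:graph} with direction $u'$ and $a=(1-s)r(x')+sr(y')$ defines a path in $V_{u'}$ close to $\gamma$. A line parallel to $u'$ has at most one preimage in each of the neighborhoods. Hence these paths fit together and run from $x'$ to $y'$.

\emph{Closed.} Let triples $(x_k,y_k,u_k)$ with arches $\gamma_k$ converge to an admissible triple $(x,y,u)$. For large $k$ the facets at $x_k$ and $y_k$ are among the finitely many facets at $x$ and $y$, and none of these is parallel to $u$. By Lemma~\ref{lem:bound} the $\gamma_k$ are uniformly Lipschitz. Closed balls in $\cM$ are compact, so a subsequence converges to a path $\gamma$ from $x$ to $y$. This path satisfies \eqref{eq:arch} with a concave $f$. It remains to show that it lies in $V_u$.

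If not, let $p=\gamma(s)$ be its first point outside $V_u$; then $0<s<1$. By admissibility and \eqref{eq:good}, $r-r(p)$ maps a conical neighborhood $U$ of $p$ into a convex cone $T$, which is $T_p$ or, at a fold, a half-hyperplane. Choose $\varepsilon>0$ so that $q_\pm=\gamma(s\pm\varepsilon)\in U$, and put $w_\pm=r(q_\pm)-r(p)$. Then $q_-\in V_u$ and $w_\pm\in T$. Since $f$ is concave,
\[
w_-+w_+=-c\,u\qquad\text{with } c\ge0 .
\]

\emph{Case 1: $c=0$.} Both $w_-$ and $-w_-$ lie in $T$, so translation by $w_-$ preserves $T$. Thus $q_-$ is a fold if $p$ is, and otherwise it has the same tangent cone as $p$. This is impossible, since $q_-\in V_u$ and $p\notin V_u$.

\emph{Case 2: $c>0$.} Now $-u\in T$, and $-u$ is not interior to $T$ because $p\notin V_u$. So there is a linear function $\lambda\ne0$ with $\lambda\le0$ on $T$ and $\lambda(u)=0$. From $\lambda(w_-)+\lambda(w_+)=0$ we get $\lambda(w_-)=0$, so $\lambda\circ r$ has a local maximum at $q_-$. This is impossible, since $\lambda$ factors through $\pi_u$ and $\pi_u\circ r$ is open near $q_-$.
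\end{proof}

\section{From Adjacent Facets to All Facets}\label{sec:link}

Two oriented facets $F$ and $G$ are \emph{linked}, written $F\sim G$, if some vector $v$ sees both and they lie in the same component of $V_v$. This relation is reflexive and symmetric, and linked facets never have opposite normals. The next theorem shows that the choice of $v$ is immaterial.

\begin{theorem}\label{thm:link}
Suppose that $F\sim G$, and let $u$ be any vector that sees $F$ and $G$. Then for a dense set of pairs $(x,y)\in F\times G$ there is a $u$-arch from $x$ to $y$.
\end{theorem}

\begin{proof}
Let $v$ be as in the definition of $F\sim G$, and put $W=\Span\{u,v\}$. Let $\Lambda$ range over the subspaces that make up $\Sigma$, and write $\Lambda_x=\aff(\Lambda\cup\{r(x)\})$, so that $\dim\Lambda_x\le n-3$. Choose $x\in F$ and then $y\in G$ so that
\[
r(x)\notin\Lambda+W,\qquad r(y)\notin\Lambda_x+W\qquad\text{for all }\Lambda .
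\]
The excluded subspaces are countably many, proper, and parallel to $u$, which is transversal to both facets. So such pairs are dense. By the choice of $x$, for every nonzero $w\in W$ and every $z\in\R^n$,
\begin{equation}\label{eq:miss}
z\notin\Lambda_x+\R w\quad\Longrightarrow\quad [r(x),z]+\R w\ \text{ misses }\Lambda .
\end{equation}

\emph{Moving the endpoint.} The subspaces $\pi_v(\Lambda_x)$ have codimension at least $2$ in $\R^{n-1}$. The complement of their union is dense, and it is path connected within every open ball: two of its points can be joined through a generic third point. Since $\pi_v\circ r$ is a local homeomorphism on $V_v$, the component of $V_v$ containing $F$ and $G$ remains path connected when we delete the preimages of these subspaces. In what remains, take a path $y_t$ that ends at $y$ and starts at a point $y_0\in F$ close to $x$. By \eqref{eq:miss} the triples $(x,y_t,v)$ are admissible. The first of them has an arch, namely a straight segment in $F$. By Lemma~\ref{lem:deform}, so does $(x,y,v)$.

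\emph{Turning the plane.} The vectors $u_t=(1-t)v+tu$, $0\le t\le1$, see both $F$ and $G$. By \eqref{eq:miss} the triples $(x,y,u_t)$ are admissible. By Lemma~\ref{lem:deform} again, $(x,y,u)$ has an arch.
\end{proof}

\begin{corollary}\label{cor:link}
Let $F\sim G$. Then:
\begin{enumerate}
\item[(a)] $\ell_F\circ r\le0$ on $\overline G$;
\item[(b)] if $x\in\overline F$, $y\in\overline G$ and $r(x)=r(y)$, then $x=y$;
\item[(c)] if also $G\sim H$, and some vector sees $F$, $G$ and $H$, then $F\sim H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix a vector $u$ that sees $F$ and $G$. By Theorem~\ref{thm:link} and Lemma~\ref{lem:bound}, the inequalities $\ell_F(r(y))\le0$ and $d(x,y)\le(1+|u|/\delta)\,|r(x)-r(y)|$ hold on a dense subset of $F\times G$. By continuity they hold on $\overline F\times\overline G$, which proves (a) and (b). If $u$ sees $H$ too, then Theorem~\ref{thm:link}, applied twice, puts all three facets in one component of $V_u$. This proves (c).
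\end{proof}

The vector needed in (c) exists whenever two of the three normals, say $\nu$ and $\nu'$, are not opposite and lie in a linear plane $\Pi$ that does not contain the third. Indeed, add to $\nu+\nu'$ a large multiple of the component of the third normal orthogonal to $\Pi$.

Call a family of facets, each given one orientation, \emph{coherent} if their normals span a linear subspace of dimension at least $3$ and any two members whose normals are not opposite are linked.

\begin{lemma}\label{lem:extend}
Let $\cF$ be a coherent family, and let $E$ be a facet outside $\cF$ that shares a ridge $R$ with some $F\in\cF$. Then $E$ can be oriented so that $\cF\cup\{E\}$ is coherent.
\end{lemma}

\begin{proof}
We first link $E$ to $F$ by aiming an arch across $R$. The vectors orthogonal to $r(R)$ form a plane, so for some $G\in\cF$ the function $\ell_G$ is not constant on $r(R)$. Then $\nu_G\ne\pm\nu_F$ and $F\sim G$. By Corollary~\ref{cor:link}(a) there is a point $y_0\in G$ with $\ell_F(r(y_0))<0$.

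Fix $p\in R$. The subspace $\aff r(R)$ cuts the hyperplane $\aff r(F)$ into two open halves, and near $r(p)$ the set $r(F)$ coincides with one of them. In the other half choose a point $w$ with $\ell_G(w)>0$; this is possible because $\ell_G$ is not constant along $r(R)$. The vector $u=w-r(y_0)$ sees both $F$ and $G$, since
\[
\ip{\nu_F}{u}=-\ell_F(r(y_0))>0,\qquad \ip{\nu_G}{u}=\ell_G(w)>0 .
\]
By Theorem~\ref{thm:link} there is a $u$-arch from a point $x\in F$ to a point $y\in G$, with $x$ and $y$ as close to $p$ and $y_0$ as we wish. The line $r(y)+\R u$ meets $\aff r(F)$ at a point $w'$ close to $w$. As long as the arch stays in $F$, its image runs along $[r(x),w']$. This segment first leaves $r(F)$ at a point of $r(R)$ close to $r(p)$. So the arch reaches $R$, and the component of the open set $V_u$ that contains $F$ also meets $E$. Orient $E$ so that $u$ sees it. Then $E\sim F$.

Now let $H\in\cF$ with $\nu_H\ne-\nu_E$; we must show that $E\sim H$. Let $\Pi$ be a linear plane containing $\nu_E$ and $\nu_F$. If $\nu_H\notin\Pi$, then $E\sim F\sim H$ and some vector sees all three, so $E\sim H$ by Corollary~\ref{cor:link}(c). If $\nu_H\in\Pi$, choose $J\in\cF$ with $\nu_J\notin\Pi$. Then $E\sim J$ by the previous case, and $J\sim H$. Again some vector sees all three, so $E\sim H$.
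\end{proof}

\section{Global Convexity of PL-surfaces}

\begin{theorem}[\citealp{R07a}]\label{thm:main}
Let $\cM$ be a connected $(n-1)$-manifold, $n\ge3$, and let $r:\cM\to\R^n$ be a complete cellwise-flat PL-realization. Assume that
\begin{enumerate}
\item[1)] every corner contains a point at which $r$ is locally convex;
\item[2)] $r$ is bounded, or is strictly convex at some point.
\end{enumerate}
Then $r$ is a homeomorphism onto the boundary of a convex body, and this body is defined by one affine inequality for each facet.
\end{theorem}

\begin{proof}
\emph{Step 1: some point of local convexity has rank at least $3$.}
A point of strict convexity has rank $n$. So it suffices to show that $r$ is unbounded if all ranks are at most $2$. In that case, by \eqref{eq:good}, every point outside $r^{-1}(\Sigma)$ is flat, lies on the edge of a wedge, or is a fold. Let $S=\cM$ if all these points are flat, and otherwise let $S$ be the set of all non-flat points of $\cM$. Then $S$ is closed. Near each point of $S\setminus r^{-1}(\Sigma)$, the map $r$ takes $S$ homeomorphically onto an open piece of a subspace of dimension at least $n-2$.

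Pick such a point $p$. In the corresponding subspace, a generic ray from $r(p)$ misses $\Sigma$. Lift this ray to $S$, starting at $p$, as far as possible. If the lift had finite length, then by completeness it would have an endpoint in $S\setminus r^{-1}(\Sigma)$. Near that endpoint $S$ is again a piece of a subspace, so the lift could be prolonged. Hence the whole ray lifts, and $r$ is unbounded.

\emph{Step 2: the facets form one coherent family.}
Let $p$ have rank at least $3$, and orient the facets at $p$ by the outer normals of $T_p$. If $-u$ is interior to $T_p$, then $u$ sees all of them, and they lie in the component of $V_u$ containing $p$. So they form a coherent family. The union of a chain of coherent families is coherent, so there is a maximal one. By Lemma~\ref{lem:extend} it contains every facet that shares a ridge with one of its members, and hence all facets.

\emph{Step 3: every facet supports the surface.}
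Fix a facet $F$. By Corollary~\ref{cor:link}(a), $\ell_F\circ r\le0$ on each closed facet whose normal is not $-\nu_F$. On each of the other closed facets $\ell_F\circ r$ is constant. Every positive level set of $\ell_F\circ r$ is therefore open and closed in $\cM$. Such a set misses $F$, so it is empty. Thus
\[
r(\cM)\subset\partial K,\qquad\text{where}\quad K=\bigcap_F\{\ell_F\le0\}.
\]
The closed convex set $K$ contains two non-parallel facets, so it is a convex body.

\emph{Step 4: $r$ is a homeomorphism onto $\partial K$.}
Let $r(x)=r(y)$ with $x\in\overline F$ and $y\in\overline G$. If $\nu_G=-\nu_F$, then $\ell_G=-\ell_F$ and $K$ lies in a hyperplane, which is false. So $F\sim G$, and $x=y$ by Corollary~\ref{cor:link}(b). By invariance of domain, $r$ is a homeomorphism onto an open subset of $\partial K$.

Since $K$ is not a slab, any two points of $\partial K$ are joined by a rectifiable path in $\partial K$. Such a path cannot start in $r(\cM)$ and leave it. Indeed, the part before the first point outside $r(\cM)$ would lift to a path of finite length, and by completeness the lift would converge to a preimage of that point. Hence $r(\cM)=\partial K$.
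\end{proof}

\begin{remark}\label{rem:star}
That $\Star C$ is a neighborhood of $C$ is left implicit in \citet{R07a}, where local convexity at a cell is read off from its star. The theorem is false without this convention. The boundary of an L-shaped prism in $\R^3$ is locally convex except at two vertices, and each of them is interior to a short segment lying in the surface. Take these two open segments as $1$-cells and their ends as $0$-cells, and divide the rest of the surface into triangles that accumulate at the segments without touching them. Every cell then lies in the closure of finitely many cells, and the surface is locally convex at every $0$-cell, but it is not convex.
\end{remark}

\section{Conclusions}

Rybnikov's criterion follows from the deformation of concave plane arcs together with linear algebra on the facet normals. The argument also explains the hypotheses. Corners appear because they are the smallest faces met by a generic one-parameter family of planes. Condition 2) is used only in Step~1, so it may be replaced by the weaker requirement that three facets with linearly independent normals meet at some point of local convexity. The proof concerns PL-hypersurfaces only: it makes the theorems on general locally convex immersions unnecessary for the criterion, but does not reprove them.

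\end{document}
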